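\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ack}{Ack}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Invariant orderings and primitive recursive sets]{Free group
automorphisms, invariant orderings and primitive recursive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06F15; Secondary 20F60, 20F10, 20E05}
\keywords{Ordered group, free-by-cyclic group, hydra group, decision problem}

\begin{abstract}
Rolfsen and Wiest raised the problem of deciding which automorphisms of a
free group preserve a bi-ordering. We prove that for every primitive
recursive set $X$ of natural numbers there are automorphisms $\f$ and $\tau$
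of a finitely generated free group such that $\f\tau^e$ preserves a
bi-ordering exactly when $e\in X$. It follows that no primitive recursive
algorithm solves their problem. The proof turns finite systems of
inequalities, for actions of free-by-cyclic groups on ordered sets, into
single automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{bi-ordering} of a group is a total ordering of its elements which is
unchanged by multiplication on either side. We call an automorphism
\emph{order-preserving} if some bi-ordering is invariant under it. An
automorphism of a free group has this property precisely when its mapping
torus is bi-orderable, and this is how the notion enters the study of fibred
knots and links.

Rolfsen and Wiest \cite{RW} treated the monodromies of punctured-torus
bundles, and posed the general problem of deciding which automorphisms of
free groups and surface groups are order-preserving. For a free group of
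finite rank it is sufficient that all eigenvalues on homology be real and
positive \cite{PR}, and necessary that at least one be \cite{CR}. Finer
criteria were found in \cite{LRR,KR,CCR,JL}, and Johnson, Scherich and Turner
\cite{JST} gave an algorithm which halts on exactly those braids that are not
order-preserving. No complete criterion has emerged, and we know of no earlier
lower bound for the difficulty of the problem.

This paper shows that for free groups no complete criterion can be checked in
primitive recursive time. We prove the following.

\smallskip
(1)\quad For every primitive recursive set $X\subseteq\N=\{0,1,2,\dots\}$
there are automorphisms $\f,\tau$ of a finitely generated free group such
that $\f\tau^e$ is order-preserving if and only if $e\in X$
(theorem \ref{main}).

\smallskip
(2)\quad No primitive recursive algorithm decides whether an automorphism of
a finitely generated free group is order-preserving. No algorithm at all
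decides whether a given family $\{\f\tau^e: e\in\N\}$ has an order-preserving
member (corollaries \ref{nopr} and \ref{undec}).

\smallskip
(3)\quad From a finite subset $S$ of a bi-orderable free-by-cyclic group, with
finitely generated fibre, one can write down an automorphism of a free group
which is order-preserving if and only if $S$ lies in the negative cone of a
right-invariant ordering (theorem \ref{reduction}).

\smallskip
Two questions remain open. We do not know whether the problem for a single
automorphism is decidable by some algorithm which is not primitive recursive.
Also, our examples are not constructed from surface homeomorphisms, and we
prove nothing about braids or closed surface groups.

Several ingredients come from earlier work. Lemma \ref{magnus} is a form of
the Magnus ordering argument of \cite{RW,PR,CCR}. Lemma \ref{stable} is a
back-and-forth construction of the kind used by Holland \cite{Hol}, Pierce
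\cite{Pie} and Bludov and Glass \cite{BG}. The fast-growing functions are
supplied by the hydra groups of Dison and Riley \cite{DR}. Doing arithmetic
with translation numbers is in the spirit of Calegari \cite{Cal}, and the
passage from equations to sets is the theorem of Davis, Putnam, Robinson and
Matiyasevich \cite{Mat}. For background on extending finite sets to right
orderings, a problem which is decidable in free groups, see \cite{CM,BCM}.


\section{Extensions and actions on chains}

A \emph{chain} is a totally ordered set. All our actions are on the right,
and actions on chains are by order-preserving bijections. We write
$x^g=g^{-1}xg$. The \emph{mapping torus} of an automorphism $\psi$ of $F$ is
the group $\langle F,t : f^t=\psi(f)\text{ for }f\in F\rangle$. Its
homomorphism to $\Z$ which kills $F$ and sends $t$ to $1$ is called the
\emph{degree}.

We use the standard extension principle \cite[Lemma 1]{RW}: if $G/R$ is
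bi-orderable, and $R$ has a bi-ordering invariant under conjugation by $G$,
then $G$ is bi-orderable. In particular, $\psi$ is order-preserving if and
only if its mapping torus is bi-orderable.

Suppose $G$ acts on a chain $\Omega$, and let $\Z\Omega$ be the free abelian
group with basis $\{e_\omega\}_{\omega\in\Omega}$. The \emph{leading term} of
a nonzero vector is its nonzero term with the largest index. A linear action
of $G$ on $\Z\Omega$ is \emph{unitriangular} if $e_\omega g$ has leading term
$e_{\omega g}$ for all $\omega$ and $g$. Equivalently, $g$ takes every vector
with leading term $ne_\omega$ to one with leading term $ne_{\omega g}$. It is
enough to check this for $g$ in a generating set.

\begin{lemma}\label{magnus}
Let $R$ be a free normal subgroup of $G$, with $G/R$ bi-orderable. If the
$G$-module $H_1(R)$ embeds in a unitriangular module $\Z\Omega$, then $G$ is
bi-orderable.
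\end{lemma}

\begin{proof}
Let $R=\gamma_1\supseteq\gamma_2\supseteq\cdots$ be the lower central series.
By the theorems of Magnus and Witt \cite[Chapter 5]{MKS}, its intersection is
trivial, and $\gamma_k/\gamma_{k+1}$ embeds in $H_1(R)^{\otimes k}$ compatibly
with all automorphisms of $R$. This holds in any r\^ole of $R$ as a free group
of finite or infinite rank, since each element lies in a finitely generated
free factor. As $H_1(R)$ and $\Z\Omega$ are torsion-free,
$H_1(R)^{\otimes k}$ embeds in $(\Z\Omega)^{\otimes k}=\Z(\Omega^k)$. The
latter is unitriangular for the lexicographic ordering of $\Omega^k$.

Call $r\in\gamma_k\setminus\gamma_{k+1}$ positive if its image in
$\Z(\Omega^k)$ has positive leading coefficient. Exactly one of $r,r^{-1}$ is
positive. A product of two positive elements is positive: if they have
different depths the shallower one decides, and otherwise their images add.
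Conjugation by $G$ changes neither the depth nor the leading coefficient. So
$R$ has a $G$-invariant bi-ordering, and the extension principle applies.
\end{proof}

We record two familiar consequences (compare \cite{PR,KR}).

\begin{cor}\label{easy}
\textup{(a)} Let $F$ be free on $u_1,\dots,u_n$, and let $\psi(u_i)=u_iw_i$
with $w_i\in\langle u_1,\dots,u_{i-1}\rangle$. Then $\psi$ is
order-preserving.

\textup{(b)} If $\psi$ is an order-preserving automorphism of a free group
$F$, and $E$ is free of finite rank, then the automorphism
$\psi*\mathrm{id}$ of $F*E$ is order-preserving.
\end{cor}

\begin{proof}
In each case we apply lemma \ref{magnus} to the mapping torus. For (a), take
$R=F$ and $\Omega=\{1,\dots,n\}$, with the trivial action on $\Omega$.

For (b), let $R$ be the normal closure of $E$. It is free on the elements
$a^f$, with $a$ in a basis of $E$ and $f\in F$. The quotient is the mapping
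torus of $\psi$. It permutes this basis of $R$, by
$(a^f)^{f'}=a^{ff'}$ and $(a^f)^t=a^{\psi(f)}$. These permutations preserve
the lexicographic ordering of the pairs $(a,f)$, if $F$ is given a
$\psi$-invariant bi-ordering.
\end{proof}

\begin{lemma}\label{cosets}
Let $H$ be bi-orderable, let $\chi\colon H\to\Z$ be a homomorphism, and
suppose $\chi(g)=1$. Then the set of cosets $\langle g\rangle\backslash H$ has
an $H$-invariant total ordering.
\end{lemma}

\begin{proof}
Each coset contains exactly one element of $\ker\chi$. On these
representatives $\ker\chi$ acts by right multiplication, and $g$ acts by
conjugation. Both respect any bi-ordering of $H$.
\end{proof}

The last lemma of this section lets us add a stable letter to an action while
prescribing its value at one point.

\begin{lemma}\label{stable}
Let $H$ be bi-orderable, and suppose $\chi(t)=\chi(t')=1$ for some
homomorphism $\chi\colon H\to\Z$. Let $H$ act on a chain $\Omega$, with points
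$p<pt$ and $q<qt'$. Then the action extends to an action of
$\langle H,u: u^{-1}tu=t'\rangle$, on a chain containing $\Omega$, such that
$pu=q$.
\end{lemma}

\begin{proof}
By a \emph{partial conjugacy} in an $H$-chain we mean an order isomorphism
$\theta$ from a $\langle t\rangle$-invariant subset $D$ to a
$\langle t'\rangle$-invariant subset, with
$\theta(\omega t)=\theta(\omega)t'$. The map $pt^n\mapsto qt'^n$ is an
example. We show that any partial conjugacy in $\Omega$ extends, in a larger
$H$-chain, to one whose domain is $\Omega$. By symmetry the same is then true
for the range. Alternating the two steps and taking the union gives the
required bijection $u$.

For $z\in\Omega\setminus D$ put
\[
L(z)=\{\omega\in\Omega:\ \omega\le\theta(d)\text{ for some }d\in D
\text{ with }d<z\}.
\]
This is a lower set of $\Omega$, it increases weakly with $z$, and
$L(zt)=L(z)t'$. Adjoin to $\Omega$ new points $[z,h]$, for
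$z\in\Omega\setminus D$ and $h\in H$, subject to $[z,t'h]=[zt,h]$. Let $H$ act
on them by right multiplication in the second entry. Place $[z,h]$ above the
points of $L(z)h$ and below all other points of $\Omega$.

To compare two new points, first compare their lower sets by inclusion. If
these agree, compare the cosets $\langle t'\rangle h$ by lemma \ref{cosets}.
If these also agree, write the points as $[z,h]$ and $[z',h]$, and compare $z$
with $z'$. This is a well-defined $H$-invariant total ordering.

Now set $\theta(z)=[z,1]$. Then $\theta(zt)=\theta(z)t'$. If $z<z'$ in
$\Omega\setminus D$, then $\theta(z)<\theta(z')$ by the rules just given. If
$d\in D$, then $\theta(d)\in L(z)$ exactly when $d<z$. So $\theta$ is a
partial conjugacy with domain $\Omega$.
\end{proof}


\section{Automorphisms which test inequalities}\label{testing}

Throughout this section $\psi$ is an order-preserving automorphism of a
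finitely generated free group $F$, and $\Gamma$ is its mapping torus. A finite
subset $S=\{s_1,\dots,s_r\}$ of $\Gamma$ is \emph{satisfiable} if $\Gamma$
acts on some chain which has a point $p$ with $ps<p$ for all $s\in S$.

This is the same as asking that $S$ lie in the negative cone of a
right-invariant ordering of $\Gamma$. Indeed, given the action, compare $g$
and $g'$ by comparing $pg$ with $pg'$, and break ties by a bi-ordering.
Conversely, a right-ordered group acts on itself.

Write $s_j=t^{d_j}f_j$ with $f_j\in F$, and choose $m\ge1$ larger than every
$|d_j|$. Let $\widehat F$ be the free product of $F$ with the free group on
\[
a,\ b,\ c,\ x_{-m},\ x_{-m+1},\ \dots,\ x_{m-1}.
\]
Define $\f_S\colon\widehat F\to\widehat F$ to agree with $\psi$ on $F$, to fix
$a,b,c$, to send $x_i$ to $x_{i+1}$ for $i<m-1$, and to satisfy
\begin{equation}\label{defphi}
\f_S(x_{m-1})=\bigl(x_0\,U^{-1}\bigr)^{a^{-1}},\qquad
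U=x_{-m}^{\,b}\;x_0^{\,c^{-1}}\;x_{d_1}^{\,cf_1}\cdots x_{d_r}^{\,cf_r}.
\end{equation}
The image of $\f_S$ contains $F$ and all the new generators other than
$x_{-m}$. It contains $x_{-m}$ as well, because that letter occurs just once
in \eqref{defphi}. Since $\widehat F$ is Hopfian, $\f_S$ is an automorphism.

The mapping torus $G$ of $\f_S$ has a more transparent description. Put
$x=x_0$, $A=t^ma$ and $B=t^{-m}b$, and let
\[
\Lambda=\langle\,\Gamma,A,B,c\ :\ A,B,c\text{ commute with }t\,\rangle .
\]
This is the mapping torus of $\psi*\mathrm{id}$ on $F*\langle a,b,c\rangle$,
so it is bi-orderable by corollary \ref{easy}(b). Let $T$ be the list
$B,\ c^{-1},\ cs_1,\dots,cs_r$. Eliminating the generators $x_i=x^{t^i}$ gives
\begin{equation}\label{relation}
G=\Bigl\langle\,\Lambda,\ x\ :\ x=x^{A}\prod_{w\in T}x^{w}\,\Bigr\rangle .
\end{equation}

\begin{prop}\label{module}
Suppose $\Lambda$ acts on a chain which has a point fixed by $A$ and moved
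down by every $w\in T$. Then $G$ is bi-orderable.
\end{prop}

\begin{thm}\label{reduction}
The automorphism $\f_S$ is order-preserving if and only if $S$ is satisfiable.
\end{thm}

\begin{proof}[Proof of theorem \ref{reduction}, assuming proposition
\ref{module}]
Suppose $G$ is bi-ordered. After reversing the ordering if necessary, we have
$x>1$. The relation in \eqref{relation} writes $x$ as a product of several
positive elements, so each of them is smaller than $x$. From $x^{c^{-1}}<x$ we
get $x<x^c$, and hence
\[
x^{s}<x^{cs}<x\qquad(s\in S).
\]
Thus $S$ is satisfied at the point $x$, for the action of $\Gamma$ on the
chain $G$ by conjugation.

Conversely, let $S$ be satisfied at a point $p$ of a $\Gamma$-chain
$\Omega_0$. Extend the action to $\Lambda$ by letting $A,B,c$ act trivially.
Let $\Lambda$ also act on $\Z$, with $c$ adding $1$, with $B$ subtracting $1$,
and with $A$ and $\Gamma$ acting trivially. In the lexicographically ordered
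product $\Omega_0\times\Z$, the point $(p,0)$ is fixed by $A$ and moved down
by every $w\in T$. So $G$ is bi-orderable.
\end{proof}

\begin{proof}[Proof of proposition \ref{module}]
Let $R$ be the normal closure of $x$ in $G$. It is free, being a subgroup of
$\widehat F$, and $G/R=\Lambda$. The normal closure of $x$ in
$\Lambda*\langle x\rangle$ is free on the elements $x^g$, $g\in\Lambda$.
Therefore \eqref{relation} shows that $M=H_1(R)$ is the right
$\Z\Lambda$-module with one generator $\xi$ and one relation
\begin{equation}\label{modrel}
\xi A=\xi-\sum_{w\in T}\xi w .
\end{equation}
By lemma \ref{magnus}, it suffices to embed $M$ in a unitriangular module.

The chain will be $\Omega=\langle A\rangle\backslash\Lambda$, with base point
$o=\langle A\rangle$. Let $p$ be the point in the hypothesis. Compare $og$
with $og'$ by comparing $pg$ with $pg'$. Break ties by lemma \ref{cosets},
taking for $\chi$ the exponent sum in $A$. This ordering is
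$\Lambda$-invariant, and $ow<o$ for all $w\in T$.

Next we choose coset representatives. Put $\Lambda_0=\langle\Gamma,B,c\rangle$,
so that
\[
\Lambda=\Lambda_0*_{\langle t\rangle}\bigl(\langle t\rangle\times\langle
A\rangle\bigr).
\]
Let $Y'$ be the set of elements whose reduced forms in this amalgam begin with
a syllable from $\Lambda_0\setminus\langle t\rangle$, and let
$Y=\langle t\rangle\cup Y'$. By the normal form theorem, each coset
$\langle A\rangle g$ contains exactly one element of $Y$, and
\[
Y\Lambda_0=Y,\qquad Y'A=Y',\qquad Y't=Y'.
\]
Every $w\in T$ lies in $Y'$, since it belongs to $\Lambda_0$ and has nonzero
exponent sum in $B$ or in $c$.

For $h\in Y$ write $e_h$ for the basis vector of $\Z\Omega$ indexed by $oh$.
Let $\Lambda_0$ act on $\Z\Omega$ by permuting the basis, $e_hg=e_{hg}$. For
$A$ we alter the permutation action along the orbit $o\langle t\rangle$:
\[
e_hA=e_{hA}\quad(h\in Y'),\qquad
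e_{t^k}A=e_{t^k}-\sum_{w\in T}e_{wt^k}\quad(k\in\Z).
\]
This linear map permutes the basis of the subgroup spanned by the $e_h$ with
$h\in Y'$, and induces the identity on the quotient. So it is invertible. It
commutes with $t$, so $\Z\Omega$ has become a $\Lambda$-module. The module is
unitriangular, because $ot^kA=ot^k$ and $owt^k<ot^k$.

The vector $e_1$ satisfies \eqref{modrel}. Hence there is a module
homomorphism $\pi\colon M\to\Z\Omega$ with $\pi(\xi)=e_1$. Define an additive
map $\sigma\colon\Z\Omega\to M$ by $\sigma(e_h)=\xi h$ for $h\in Y$. It
commutes with $\Lambda_0$, and it commutes with $A$ on the vectors $e_h$ with
$h\in Y'$. On the remaining basis vectors, \eqref{modrel} gives
\[
\sigma(e_{t^k}A)=\Bigl(\xi-\sum_{w\in T}\xi w\Bigr)t^k=\xi At^k
=\sigma(e_{t^k})A .
\]
So $\sigma$ is a module homomorphism. As $\sigma\pi$ fixes the generator
$\xi$, it is the identity, and $\pi$ is injective.
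\end{proof}


\section{Hydra groups and primitive recursive sets}

Theorem \ref{reduction} is useful because inequalities in a free-by-cyclic
group can express a great deal. We shall see that they can perform arithmetic
on integers of enormous size. The outcome is our main result, in which
$\f\tau^e$ denotes the composition $\f\circ\tau^e$.

\begin{thm}\label{main}
Let $X\subseteq\N$ be primitive recursive. There are a finitely generated free
group and automorphisms $\f,\tau$ of it such that, for all $e\in\N$,
\[
\f\tau^e\text{ is order-preserving}\iff e\in X .
\]
One can take $\tau$ to be a product of two commuting Nielsen transvections,
and all the $\f\tau^e$ to have the same characteristic polynomial on homology.
\end{thm}

\noindent\textbf{Examples for theorem \ref{main}.}\quad There is a family
$\f\tau^e$ whose order-preserving members are those with $e$ prime. More
generally, $X$ may be any set decidable in time bounded by a tower of
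exponentials, even a tower of height $e$. In each case the rank is fixed, and
the words describing $\f\tau^e$ have length $O(e)$.

\begin{cor}\label{nopr}
No primitive recursive algorithm decides whether an automorphism of a finitely
generated free group, given by the images of a basis, is order-preserving.
\end{cor}

\begin{proof}
Suppose there is one. We may regard it as a primitive recursive function which
returns some answer on every endomorphism, and the correct answer on
automorphisms. Enumerate primitive recursively all pairs $(\f_j,\tau_j)$ of
endomorphisms of a free group of finite rank. The set $X$ of those $j$ for
which the answer on $\f_j\tau_j^{\,j}$ is ``no'' is primitive recursive.
Theorem \ref{main} realises $X$ by some pair $(\f_j,\tau_j)$, and taking $e=j$
gives a contradiction.
\end{proof}

If an automorphism is not order-preserving then, by compactness, some ball in
the free group admits no assignment of signs compatible with inverses,
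products, conjugation and the automorphism. This is the principle behind the
search in \cite{JST}. By corollary \ref{nopr}, the radius needed is not bounded
by any primitive recursive function of the size of the automorphism.

We need two classical facts from logic. The first concerns the Ackermann
function, defined by $\Ack(0,n)=n+1$ and
\[
\Ack(k+1,0)=\Ack(k,1),\qquad \Ack(k+1,n+1)=\Ack(k,\Ack(k+1,n)).
\]

\smallskip
(F1)\quad The function $\Ack(k,n)$ is increasing in $n$. For every primitive
recursive function $\beta$ there is a $k$ with $\beta(e)<\Ack(k,e)$ for all
$e$ \cite{Pet}.

\smallskip
(F2)\quad For every primitive recursive set $X$ there are an integer
polynomial $P$ and a primitive recursive function $\beta$ with the following
property. The equation $P(e,\zeta_1,\dots,\zeta_N)=0$ has no solution in
natural numbers if $e\notin X$, and has one with all $\zeta_i\le\beta(e)$ if
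$e\in X$.

\smallskip
\noindent Without the bound, (F2) is the Davis--Putnam--Robinson--Matiyasevich
theorem \cite{Mat}. The bound follows because that theorem is provable in
$I\Sigma_1$ \cite{GD}, whose provably total functions are primitive recursive
by Parsons' theorem; see \cite{HP} for both results.

It is convenient to put equations in a special form. A \emph{system} $\Sigma$
is a finite list of equations in positive integer unknowns $n_0,\dots,n_q$,
where $q\ge1$, each of the form
\[
n_l=n_i+n_j\qquad\text{or}\qquad n_l=n_i(1+n_j).
\]
For $e\in\N$, let $\Sigma_e$ consist of $\Sigma$, the equation $n_1=1$, and
the \emph{input equation} $n_0=n_1(1+en_1)$, which says that $n_0=e+1$.

\begin{prop}\label{arith}
Given a system $\Sigma$ and $k\in\N$, one can effectively construct
automorphisms $\f,\tau$ of a finitely generated free group such that, for all
$e\in\N$:
\begin{itemize}
\item[(i)] if $\f\tau^e$ is order-preserving, then $\Sigma_e$ has a solution;
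\item[(ii)] if $\Sigma_e$ has a solution with all $n_i<\Ack(k,e)$, then
$\f\tau^e$ is order-preserving.
\end{itemize}
Moreover $\tau$ is a product of two commuting Nielsen transvections, and the
characteristic polynomial of $\f\tau^e$ on homology does not depend on $e$.
\end{prop}

\begin{proof}[Proof of theorem \ref{main}, assuming proposition \ref{arith}]
Take $P$ from (F2). Substitute $e=n_0-1$, and shift the other unknowns by $1$
so that they range over the positive integers. Rewrite $P=0$ as $Q=Q'$, where
$Q$ and $Q'$ are nonzero polynomials with nonnegative coefficients. Evaluate
$Q+1$ and $Q'+1$ by successive sums and products, starting from the unknowns
and from $n_1=1$. Introduce a new unknown for each intermediate value, and a
single unknown for the two final values. A product $n_l=n_in_j$ is expressed,
with one more unknown $n'$, by $n'=n_i(1+n_j)$ and $n'=n_l+n_i$.

This gives a system $\Sigma$ for which $\Sigma_e$ is solvable only if
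$e\in X$. When $e\in X$, it has a solution bounded by a primitive recursive
function of $e$. By (F1) this bound is less than $\Ack(k,e)$ for some fixed
$k$, and proposition \ref{arith} applies.
\end{proof}

\begin{cor}\label{undec}
No algorithm decides, given automorphisms $\f,\tau$ of a finitely generated
free group, whether $\f\tau^e$ is order-preserving for some $e\in\N$.
\end{cor}

\begin{proof}
Convert an arbitrary Diophantine equation, as above, into a system $\Sigma$
which does not involve $n_0$. Apply proposition \ref{arith} with $k=1$, noting
that $\Ack(1,e)=e+2$. Some $\f\tau^e$ is order-preserving if and only if the
equation has a solution in natural numbers, and this is undecidable
\cite{Mat}.
\end{proof}

\begin{proof}[Proof of proposition \ref{arith}]
We define a group $\Gamma_e$ and a finite list of inequalities at a point $p$.
The number $n_i$ will be the integer part of the distance from $p$ to a point
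$py_i$, measured in steps of $t$.

The group is generated by $t$ and a finite list of \emph{letters}. Each letter
$u$ comes with one relation $u^{-1}tu=tw_u$, where $w_u$ is a word in earlier
letters. The letters are as follows, in this order.
\begin{itemize}
\item Letters $v$, $v'$, $u_0$ and $y_i,z_i,z_i'$ $(0\le i\le q)$, all
commuting with $t$.
\item For each equation $n_l=n_i(1+\lambda n_j)$ of $\Sigma_e$, two letters
$g,g'$ with
\[
g^{-1}tg=t\,z_j^{\lambda},\qquad g'^{-1}tg'=t\,z_j'^{\,\lambda}.
\]
Here $\lambda=e$ for the input equation, and $\lambda=1$ for the others.
\item Letters $u_1,\dots,u_k$ with $u_{i+1}^{-1}tu_{i+1}=tu_i$.
\end{itemize}
Up to conventions, $t,u_0,\dots,u_k$ generate a hydra group \cite{DR}.

The relation for $u$ can be rewritten as $u^t=uw_u^{-1}$. So $\Gamma_e$ is the
mapping torus of the automorphism $\psi_e\colon u\mapsto uw_u^{-1}$ of the
free group $F$ on the letters. It is bi-orderable by corollary \ref{easy}(a),
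and so is each group obtained by stopping the list of letters early.

The inequalities come in five groups.
\begin{itemize}
\item[(I)] $pt^{-1}<p$,\quad $p<pv$,\quad $pv'<p$,\quad $pt^{-2}y_1<p$.
\item[(II)] For $0\le i\le q$:\quad $pt<py_i$,\quad $py_iv<pz_i$,\quad
$ptz_i'<py_iv'$.
\item[(III)] For each equation $n_l=n_i+n_j$:\quad
$pz_iz_j<py_l$,\quad $pt^{-1}y_l<pz_i'z_j'$.
\item[(IV)] For each equation $n_l=n_i(1+\lambda n_j)$, with its letters
$g,g'$:
\[
p<pg,\qquad pg'<p,\qquad pz_ig<py_l,\qquad pt^{-1}y_l<pz_i'g'.
\]
\item[(V)] $pu_i<py_1$ for $0\le i\le k$, and $py_i<py_0u_k$ for
$0\le i\le q$.
\end{itemize}
Each has the form $pt^dw<pw'$, where $|d|\le2$ and $w,w'\in F$ do not depend
on $e$. Equivalently, $ps<p$ for $s=t^dww'^{-1}$. Let $S_e\subset\Gamma_e$ be
the set of these elements $s$. Let $\f_e$ be the automorphism which section
\ref{testing} associates with $\psi_e$ and $S_e$, taking $m=3$.

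The free group $\widehat F$ and the word \eqref{defphi} do not depend on $e$.
So $\f_e$ differs from $\f_0$ only on the two letters $g,g'$ of the input
equation, where $\f_e(g)=gz_1^{-e}$ and $\f_e(g')=g'z_1'^{\,-e}$. Let $\tau$
send these letters to $gz_1^{-1}$ and $g'z_1'^{\,-1}$, and fix the rest of the
basis. Since $\f_0$ fixes $g,g',z_1,z_1'$, we have $\f_e=\f\tau^e$ with
$\f=\f_0$. On homology $\f_e$ is block triangular. One block is unipotent, and
the block on the $x_i$ does not depend on $e$. So the characteristic
polynomial does not depend on $e$ either.

By theorem \ref{reduction}, $\f\tau^e$ is order-preserving if and only if
$S_e$ is satisfiable. Lemmas \ref{sound} and \ref{complete} below therefore
give (i) and (ii).
\end{proof}

\begin{lemma}\label{sound}
If $S_e$ is satisfiable, then $\Sigma_e$ has a solution.
\end{lemma}

\begin{proof}
Let $\Gamma_e$ act on a chain in which (I)--(V) hold. The points $pt^n$
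increase strictly with $n$. Call a point \emph{finite} if it lies below one of
them. Whenever $py_i$ is finite, define an integer $n_i$ by
\[
pt^{n_i}\le py_i<pt^{n_i+1}.
\]
By (II), $n_i\ge1$. Since $v$ and $v'$ commute with $t$, (I) and (II) give
\[
pz_i>py_iv\ge pvt^{n_i}>pt^{n_i},\qquad
ptz_i'<py_iv'<pv't^{n_i+1}<pt^{n_i+1}.
\]
Thus
\begin{equation}\label{sandwich}
pz_i'<pt^{n_i}<pz_i .
\end{equation}
Estimates of this kind can be added. If $w,w'$ commute with $t$, and
$pw\ge pt^n$ and $pw'\ge pt^{n'}$, then $pww'\ge pt^nw'\ge pt^{n+n'}$. The same
holds with the inequalities reversed.

Consider an equation of $\Sigma_e$ of sum or product type for which $py_i$ and
$py_j$ are finite, and let $N$ be the value of its right-hand side. For a sum,
\eqref{sandwich} gives $pz_i'z_j'\le pt^N\le pz_iz_j$. For a product, (IV) and
\eqref{sandwich} give
\begin{align*}
pz_ig&>pt^{n_i}g=pg\,(tz_j^\lambda)^{n_i}>p\,(tz_j^\lambda)^{n_i}\ge pt^N,\\
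pz_i'g'&<pt^{n_i}g'=pg'(tz_j'^{\,\lambda})^{n_i}
<p\,(tz_j'^{\,\lambda})^{n_i}\le pt^N .
\end{align*}
In both cases (III) or (IV) yields $pt^N<py_l<pt^{N+1}$. So $py_l$ is finite
and $n_l=N$; that is, the equation holds.

It remains to show that every $py_i$ is finite and that $n_1=1$. By (I) and
(II) we have $pt<py_1<pt^2$, so $n_1=1$. The input equation then shows that
$py_0$ is finite. By (V), each $pu_i$ is finite. We claim that each $u_i$ takes
finite points to finite points. If $\omega<pt^n$ with $n\ge0$, then
\[
\omega u_0<pu_0t^n,\qquad \omega u_{i+1}<pu_{i+1}(tu_i)^n,
\]
and the claim follows by induction on $i$. Hence $py_0u_k$ is finite, and by
(V) so is every $py_i$.
\end{proof}

\begin{lemma}\label{complete}
If $\Sigma_e$ has a solution with all $n_i<\Ack(k,e)$, then $S_e$ is
satisfiable.
\end{lemma}

\begin{proof}
We first let $t$ and all letters other than $u_1,\dots,u_k$ act on $\R$, with
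$p=0$. Fix a small $\eps>0$. Let $t$ and $u_0$ translate by $1$, and let
$y_i$, $z_i$, $z_i'$ translate by
\[
n_i+\tfrac12,\qquad n_i+3\eps,\qquad n_i-3\eps
\]
respectively. Choose increasing homeomorphisms $v,v'$ commuting with $t$, such
that $v$ sends $0,\frac12$ to $\eps,2\eps$, and $v'$ sends $-\frac12,0$ to
$-2\eps,-\eps$. For an equation $n_l=n_i(1+\lambda n_j)$, let its letters act
by
\[
g\colon\omega\mapsto\bigl(1+\lambda(n_j+3\eps)\bigr)\omega+\eps,\qquad
g'\colon\omega\mapsto\bigl(1+\lambda(n_j-3\eps)\bigr)\omega-\eps .
\]
These maps are increasing, and they satisfy the relations for $g$ and $g'$.

The inequalities (I) and the first inequality of (II) are immediate. The other
two inequalities of (II) read $n_i+2\eps<n_i+3\eps$ and
$n_i+1-3\eps<n_i+1-2\eps$. In (III) and (IV), the points $pz_iz_j$,
$pz_i'z_j'$, $pz_ig$ and $pz_i'g'$ tend to $n_l$ as $\eps\to0$, whereas
$py_l=n_l+\frac12$ and $pt^{-1}y_l=n_l-\frac12$. So (I)--(IV) hold when $\eps$
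is small enough.

We now add $u_1,\dots,u_k$ one at a time, enlarging the chain at each step.
Suppose that $u_i$ sends each integer $n\ge0$ to an integer $h_i(n)>n$. This
holds for $i=0$, with $h_0(n)=n+1$. The element $t'=tu_i$ has degree $1$, and
it moves the point $1$ up to $h_i(2)$. By lemma \ref{stable} the action extends
to $u_{i+1}$, with $0\cdot u_{i+1}=1$. The relation $tu_{i+1}=u_{i+1}tu_i$ then
shows that $u_{i+1}$ acts on the nonnegative integers by the function
\[
h_{i+1}(0)=1,\qquad h_{i+1}(n+1)=h_i\bigl(h_{i+1}(n)+1\bigr),
\]
and again $h_{i+1}(n)>n$.

We have $h_i(n+1)\ge\Ack(i,n)$, by induction on $i$ and then on $n$. The case
$i=0$ is clear. Next, $h_{i+1}(1)=h_i(2)\ge\Ack(i,1)=\Ack(i+1,0)$, and
\begin{align*}
h_{i+1}(n+2)&\ge\Ack\bigl(i,h_{i+1}(n+1)\bigr)\\
&\ge\Ack\bigl(i,\Ack(i+1,n)\bigr)=\Ack(i+1,n+1).
\end{align*}

Finally we check (V). Each $pu_i$ equals $1$, which is less than
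$py_1=\frac32$. Since $py_0>e+1$, we also have, for every $i$,
\[
py_0u_k>h_k(e+1)\ge\Ack(k,e)\ge n_i+1>py_i .\qedhere
\]
\end{proof}


\end{document}
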